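\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathscr{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tk}{\tilde{K}_f}
\newcommand{\IW}{\mathcal{I}_{\mathsf{W}}}
\newcommand{\TW}{\mathscr{T}_{\mathsf{W}}}
\newcommand{\tTW}{\tilde{\mathscr{T}}_{\mathsf{W}}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Ideals and $K$-Theory from Contexts: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Silva and Barbosa extend topological functors to noncommutative operator algebras by gluing their values over commutative subalgebras. They show that clopen sets extend to the ultraweakly closed, two-sided ideals of a von Neumann algebra, and that topological $K$-theory extends, after stabilisation, to operator $K_0$. We give short proofs of both theorems in full generality.

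The main simplification concerns ideals. Among the projections belonging to an invariant partial ideal we choose a maximal one, and a single polar decomposition shows that it is central. This replaces the comparison theorem, central carriers, partial orthogonality, and the covering lemma of the original proof.
\end{abstract}

\section{Introduction}

The observables of a classical system form a commutative algebra, and its states form the spectrum of that algebra. A quantum system admits such a description only within a \emph{context}, that is, a commutative subalgebra of its observables. The spectral presheaf of Hamilton, Isham, and Butterfield \cite{HIB} assembles the spectra of all contexts into one object. De Silva and Barbosa \cite{dSB} add to it the maps induced by inner automorphisms, and ask which notions of noncommutative geometry can be read off from the resulting diagram of spaces. They recover two: the $K_0$-group and the ideal lattice.

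The second result is the harder one. It amounts to showing that a unitarily invariant partial ideal of a von Neumann algebra comes from a central projection. (Partial ideals are due to Reyes \cite{Reyes}.) The only proof we know of is that of \cite{dSB}, first given in \cite{dSB14}. It starts with the projection $q$ selected in a given context and covers the central carrier of $q$ by conjugates of $q$. To do so it introduces partial orthogonality, proves a gluing lemma for that relation, takes a maximal partially orthogonal family of conjugates, and controls the uncovered remainder by the comparison theorem.

Our change is to maximise over the projections of the partial ideal in \emph{all} contexts at once. There is then no remainder to control. If a maximal projection $z$ were not central, a nonzero piece of $z$ could be moved under $1-z$ by a unitary and added to $z$.

The tools are classical. Extracting equivalent subprojections by polar decomposition, in order to contradict maximality, goes back to Murray and von Neumann \cite{MvN}; see \cite[Section V.1]{Takesaki}. Recognising a central element by its sharing no equivalent piece with its complement is a familiar device of abstract dimension theory \cite{Loomis,FP}. Our contribution is the observation that these ideas apply directly to a partial ideal.

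\subsection*{Summary of main results}

The following are the two main theorems of \cite{dSB}. The functors in them are defined in Section~\ref{sec:ext}.

\begin{theorem}\label{thm:K}
The functors $K_0$ and $\tk^+$ are naturally isomorphic on the full subcategory of $\cat{C^*}$ formed by the stabilisations of unital $C^*$-algebras. Hence $K_0\simeq K_0\circ\ck\simeq\tk^+\circ\ck$ on $\cat{uC^*}$, and $K_0\simeq(\tk^+\circ\ck)^+$ on $\cat{C^*}$.
\end{theorem}

\begin{theorem}\label{thm:I}
The extension $\tTW$ of the clopen-set functor and the ideal functor $\IW$ are naturally isomorphic as functors $\cat{vNA}^{\mathsf{op}}\to\cat{CMSLat}$.
\end{theorem}

For Theorem~\ref{thm:K}, which originates in \cite{dS14}, the saving is more modest. We use the same generators as \cite{dSB,dS14}, but we never determine the relations among them. We compare the two functors by a canonical map, which is automatically natural for all $*$-homomorphisms. No result of \cite{dSB,dSB14,dS14} is assumed in either proof.

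\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:ext} defines the extensions and records the one lemma common to both proofs.
\item Section~\ref{sec:K} proves Theorem~\ref{thm:K}.
\item Section~\ref{sec:I}, which is independent of Section~\ref{sec:K}, proves Theorem~\ref{thm:I}.
\item Section~\ref{sec:concl} notes what the argument gives in addition and what it leaves open.
\end{itemize}

\subsection*{Notation}

We write $\cat{C^*}$ for $C^*$-algebras with $*$-homomorphisms, $\cat{uC^*}$ for unital $C^*$-algebras with unital $*$-homomorphisms, and $\cat{vNA}$ for von Neumann algebras with normal unital $*$-homomorphisms. The category $\cat{CMSLat}$ consists of complete lattices and maps preserving all meets. The Gelfand spectrum is denoted by $\Sigma$, Murray--von Neumann equivalence by $\sim$, and natural isomorphism by $\simeq$. Subalgebras of a unital algebra share its unit.

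\section{Extensions of topological functors}\label{sec:ext}

\subsection{The two extensions}

A \emph{context} of a von Neumann algebra is a commutative von Neumann subalgebra. A \emph{finite context} of a unital $C^*$-algebra is a finite-dimensional commutative $C^*$-subalgebra. In both cases, a morphism $V\to V'$ is a map $a\mapsto uau^*$, where $u$ is a unitary of the ambient algebra with $uVu^*\subseteq V'$.

Let $K$ be topological $K$-theory. Let $\TW$ send a hyperstonean space to its clopen sets under reverse inclusion, and an open continuous map to its direct image map.

\begin{definition}[\cite{dSB}]
For a unital $C^*$-algebra $\cb$ and a von Neumann algebra $\ca$, put
\[
\tk(\cb)=\varinjlim_{V}K(\Sigma V),\qquad\qquad
\tTW(\ca)=\varprojlim_{V}\TW(\Sigma V).
\]
The colimit is taken in abelian groups, over the finite contexts of $\cb$. The limit is taken in $\cat{CMSLat}$, over the contexts of $\ca$. A morphism $\phi$ of algebras acts on each through the restrictions $\phi|_V\colon V\to\phi(V)$.
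\end{definition}

The functor $\IW$ sends a von Neumann algebra to its lattice of ultraweakly closed, two-sided ideals, and a morphism $\phi$ to $I\mapsto\phi^{-1}(I)$. The stabilisation functor $\ck$ sends $\ca$ to $\ca\otimes\ck$, where $\ck$ also denotes the compact operators on $\ell^2$.

A functor $F$ from $\cat{uC^*}$ to abelian groups has an \emph{extension via unitalisation} to $\cat{C^*}$, given by
\[
F^+(\cd)=\ker\bigl(F(\cd^+)\to F(\C)\bigr).
\]
(In \cite{dSB}, $\tk^+$ is again written $\tk$.) A natural transformation $F\to G$ restricts to one $F^+\to G^+$, and isomorphisms restrict to isomorphisms. As usual, $K_0$ on $\cat{C^*}$ means $K_0^+$.

\subsection{Exchanging orthogonal projections}

The next fact is well known; see, for example, \cite[Proposition 6.38]{AS}.

\begin{lemma}\label{lem:swap}
If $e\sim f$ are orthogonal projections in a unital $C^*$-algebra, then $ueu^*=f$ for some self-adjoint unitary $u$.
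\end{lemma}
\begin{proof}
Let $v^*v=e$ and $vv^*=f$, so that $v=fve$ and $v^2=0$. Then $u=v+v^*+(1-e-f)$ satisfies $u=u^*$, $u^2=1$, and $ue=v$. Hence $ueu^*=(ue)(ue)^*=f$.
\end{proof}

\section{Operator $K$-theory}\label{sec:K}

\subsection{Technical background}

For a unital $C^*$-algebra $\ca$, regard $M_n(\ca)$ as the upper left corner of $\ca\otimes\ck$. Recall that $K_0(\ca)$ is the Grothendieck group of the monoid of $\sim$-classes of projections in $\bigcup_nM_n(\ca)$ under $\oplus$. We use three textbook facts \cite[Chapters 2, 3, and 6]{RLL}.

\begin{enumerate}[(K1)]
\item On unital commutative $C^*$-algebras, $K\circ\Sigma\simeq K_0$ (Serre--Swan). If $V$ is also finite-dimensional, then $K_0(V)$ is generated by the classes of projections in $V$.
\item The map $K_0(\ca)\to K_0(\ca\otimes\ck)$ given by $[p]\mapsto[p]$ is an isomorphism, natural in $\ca$.
\item Each projection in $\ca\otimes\ck$ is conjugate, by a unitary of $(\ca\otimes\ck)^+$, to a projection in some $M_n(\ca)$. (By density and functional calculus, one of the latter lies at distance less than $1$ from it.)
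\end{enumerate}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $\cb$ be unital. By (K1), $\tk(\cb)=\varinjlim K_0(V)$. For a projection $p\in\cb$, let $\cl p\in\tk(\cb)$ be the image of $[p]\in K_0(V)$, where $V$ is any finite context containing $p$. The choice of $V$ is immaterial, since all such $V$ contain $C^*(1,p)$. These elements generate $\tk(\cb)$, and by construction
\[
\cl{p+q}=\cl p+\cl q\ \text{ if } pq=0,\qquad
\cl{upu^*}=\cl p,\qquad
\tk(\phi)\cl p=\cl{\phi(p)}.
\]
Inner automorphisms act trivially on $K_0(\cb)$, so the inclusions $V\subseteq\cb$ induce a homomorphism
\[
\kappa\colon\tk(\cb)\to K_0(\cb),\qquad \cl p\mapsto[p].
\]
It is natural in $\cb$, and so restricts to a natural transformation $\kappa^+\colon\tk^+\to K_0$ on all of $\cat{C^*}$. We show that $\kappa^+$ is bijective at $\cd=\ca\otimes\ck$ when $\ca$ is unital.

Let $p,q\in M_n(\ca)$ be projections, and put $q'=0_n\oplus q$. Then $q'\sim q$, and $q'$ is orthogonal to both $p$ and $q$. Lemma~\ref{lem:swap}, applied in $\cd^+$, gives $\cl{q'}=\cl q$, and therefore $\cl{p\oplus q}=\cl p+\cl q$. If $p\sim q$, the lemma also gives $\cl p=\cl{q'}=\cl q$. We thus obtain a homomorphism
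\[
\lambda\colon K_0(\ca)\to\tk^+(\cd),\qquad [p]\mapsto\cl p.
\]

This map is onto. Every projection of $\cd^+$ is $p$ or $1-p$ with $p\in\cd$, so every element of $\tk(\cd^+)$ has the form $m\cl1+\sum_im_i\cl{p_i}$ with $p_i\in\cd$. Its image in $\tk(\C)=\Z$ is $m$. Hence $\tk^+(\cd)$ is generated by the $\cl p$ with $p\in\cd$, and these lie in the range of $\lambda$ by (K3).

The composite $\kappa^+\lambda$ is the isomorphism of (K2). So $\lambda$ is also injective, and $\kappa^+$ is bijective. This proves the first assertion. The second follows by (K2), and the third by applying $(-)^+$ to the second.
\end{proof}

\section{Noncommutative topology}\label{sec:I}

Throughout this section, $\ca$ is an arbitrary von Neumann algebra, and ``ideal'' means ultraweakly closed, two-sided ideal. We use three textbook facts \cite[Chapter II]{Takesaki}.

\begin{enumerate}[(W1)]
\item The ideals of $\ca$ are the sets $z\ca$ with $z$ a central projection. In particular, an ideal is determined by the projections it contains.
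\item A commuting set of projections lies in a context, and that context contains its supremum.
\item Each $x\in\ca$ has a polar decomposition $x=v|x|$, where $v\in\ca$, and $v^*v$ and $vv^*$ project onto the closed ranges of $x^*$ and $x$ respectively.
\end{enumerate}

\subsection{Partial and total ideals}

\begin{definition}[\cite{Reyes,dSB}]
An \emph{invariant partial ideal} $\pi$ of $\ca$ consists of an ideal $\pi(V)$ of each context $V$, subject to:
\begin{enumerate}[(P1)]
\item $\pi(V)=\pi(V')\cap V$ whenever $V\subseteq V'$;
\item $\pi(uVu^*)=u\pi(V)u^*$ for every unitary $u\in\ca$.
\end{enumerate}
\end{definition}

An ideal $I$ of $\ca$ (a \emph{total} ideal) gives the example $\pi_I(V)=I\cap V$. As in \cite{dSB}, we first unwind the limit.

\begin{lemma}\label{lem:limit}
The lattice $\tTW(\ca)$ can be identified with the set of invariant partial ideals of $\ca$, with meets given by intersection in each context. Under this identification, a morphism $\phi\colon\ca\to\cb$ sends an invariant partial ideal $\pi$ of $\cb$ to
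\[
V\longmapsto V\cap\phi^{-1}\bigl(\pi(\phi(V))\bigr).
\]
\end{lemma}
\begin{proof}
For an ideal $I$ of a commutative von Neumann algebra $V$, let $h(I)\subseteq\Sigma V$ be the set of characters vanishing on $I$. The projections of $V$ are the indicator functions of clopen sets, so by (W1), $h$ is an order isomorphism $\IW(V)\to\TW(\Sigma V)$. It is natural: for $\psi\colon V\to V'$ and an ideal $I'$ of $V'$, the embedding $V/\psi^{-1}(I')\hookrightarrow V'/I'$ dualises to the statement that $\Sigma\psi$ maps $h(I')$ onto $h(\psi^{-1}(I'))$.

Thus $\tTW(\ca)=\varprojlim\IW(V)$. A limit in $\cat{CMSLat}$ is the set of compatible families, with componentwise meets. Each morphism of contexts is a conjugation $V\to uVu^*$ followed by an inclusion, so compatibility means exactly (P1) and (P2). The formula for $\phi$ is the preimage under $\phi|_V$.
\end{proof}

\subsection{Null projections}

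Fix an invariant partial ideal $\pi$. Call a projection \emph{null} if it lies in $\pi(W)$ for some context $W$.

\begin{lemma}\label{lem:null}
The null projections in a context $V$ are exactly the projections in $\pi(V)$. Moreover, the following are null:
\begin{enumerate}[(i)]
\item any subprojection of a null projection;
\item the supremum of any commuting set of null projections;
\item any unitary conjugate of a null projection.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\in V$ and $p\in\pi(W)$, then (P1) gives $p\in\pi(V\cap W)\subseteq\pi(V)$. This proves the first claim. In each of (i) and (ii), the projections involved lie in one context $V$ by (W2). There, the null projections are those below the projection generating $\pi(V)$, so both statements hold. Statement (iii) follows from (P2).
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:central}
Every invariant partial ideal $\pi$ of $\ca$ equals $\pi_{z\ca}$ for some central projection $z$.
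\end{theorem}
\begin{proof}
A chain of projections is a commuting set. So Lemma~\ref{lem:null}(ii) and Zorn's lemma provide a maximal null projection $z$. By (ii) again and maximality,
\begin{equation}\label{eq:max}
\text{every null projection commuting with $z$ lies below $z$.}
\end{equation}

Given $a\in\ca$, let $v$ be the partial isometry in the polar decomposition of $(1-z)az$. Then
\[
v^*v\le z\qquad\text{and}\qquad vv^*\le1-z.
\]
The projection $v^*v$ is null by (i). It is orthogonal to $vv^*$, so $vv^*$ is null by Lemma~\ref{lem:swap} and (iii). Since $vv^*$ commutes with $z$, \eqref{eq:max} places it below $z$ as well as below $1-z$. Hence $v=0$, and so $az=zaz$ for every $a\in\ca$. Taking adjoints gives $za=zaz$ for every $a$. Thus $z$ is central.

Now \eqref{eq:max} and (i) say that the null projections are exactly those below $z$. So in every context $V$, the ideals $\pi(V)$ and $z\ca\cap V$ contain the same projections, and they are equal by (W1).
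\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
By Lemma~\ref{lem:limit}, $I\mapsto\pi_I$ is a meet-preserving map $\IW(\ca)\to\tTW(\ca)$. It is surjective by Theorem~\ref{thm:central}. It is injective because $\pi_I$ determines the projections of $I$, each of which lies in some context. It is therefore an isomorphism in $\cat{CMSLat}$. Finally, it is natural: for $\phi\colon\ca\to\cb$, an ideal $I$ of $\cb$, and a context $V$ of $\ca$,
\[
V\cap\phi^{-1}\bigl(I\cap\phi(V)\bigr)=V\cap\phi^{-1}(I)=\pi_{\phi^{-1}(I)}(V).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

The central projection attached to an invariant partial ideal is simply its largest projection. The proof finds it with one application of Zorn's lemma and one polar decomposition.

The argument also gives slightly more than was claimed. Invariance enters only through the unitary of Lemma~\ref{lem:swap}, which is self-adjoint. Consequently, a family satisfying (P1) arises from a total ideal as soon as (P2) holds for self-adjoint unitaries.

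Both suprema of projections and polar decomposition can fail in a general $C^*$-algebra. The $C^*$-algebraic analogue of Theorem~\ref{thm:I}, conjectured in \cite{dS14,dSB}, is therefore not settled by this method.

\end{document}
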